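\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gaps in the lucky sieve and the analogue of Legendre's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{lucky numbers} $\ell_1,\ell_2,\ldots=1,3,7,9,13,\ldots$ are the survivors of a sieve that deletes by position instead of by value. Gardiner, Lazarus, Metropolis and Ulam introduced them for comparison with the primes, and Hawkins and Briggs proved that $\ell_n\sim n\log n$. We settle the analogue of Legendre's conjecture: a lucky number lies between any two consecutive positive squares. More precisely,
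\[
 \ell_{n+1}-\ell_n<2\sqrt{\ell_n}\qquad\text{for every }n\ge3,
\]
which also gives the analogue of Andrica's conjecture. For large $n$ the constant $2$ may be replaced by any number greater than $4\sqrt2/3$. We further show that there are $\gg n/\log^2n$ lucky numbers between $n^2$ and $(n+1)^2$, and that $(x,x+x^\theta]$ contains $\asymp x^\theta/\log x$ of them when $\frac12<\theta\le1$. The proofs carry Li's method of conjugate widths from the Tchoukaillon array to a sieve whose moduli are its own output.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lucky sieve}
List the positive integers in order and sieve them in rounds. Round $k$ has a \emph{modulus} $a_k$, and it deletes every term whose position in the current list is a multiple of $a_k$. We take $a_1=2$, and for $k\ge2$ we take $a_k$ to be the $k$th term left by the earlier rounds. The integers that are never deleted,
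\[
 \ell_1,\ell_2,\ell_3,\ldots=1,3,7,9,13,15,21,25,31,33,37,\ldots,
\]
are the \emph{lucky numbers} of Gardiner, Lazarus, Metropolis and Ulam \cite{GLMU} (OEIS A000959). They are all odd. We have $a_k>k$ for all $k$, and $a_k=\ell_k$ for $k\ge2$. We write $L(x)$ for the number of lucky numbers up to $x$.

\subsection{Known properties}
The earlier results that concern us are of three kinds.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item\label{P:lnt} \emph{Growth.} Hawkins and Briggs \cite{HB} proved that
\[
 \ell_n\sim n\log n,\qquad\text{equivalently}\qquad L(x)\sim x/\log x.
\]
Lower-order terms for sieves of this type were found by Erd\H os and Jabotinsky \cite{EJ} and by Briggs \cite{Briggs}.
\item \emph{Explicit bounds.} Sanna \cite{Sanna} proved that $\ell_n>n\log n$ for all $n$, together with explicit upper bounds.
\item \emph{Gaps.} The closest work is that of Dreeckmeier \cite{Dreeck}. He proved Bertrand's postulate for lucky numbers, and a slightly strengthened form of
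$\ell_{n+1}-\ell_n=O(\sqrt{\ell_n}\log\ell_n)$. This is the analogue of the bound that Cram\'er obtained for primes under the Riemann hypothesis.
\end{enumerate}

\subsection{Legendre's problem and our results}
The purpose of \cite{GLMU} was to see which properties of the primes persist for another sieve, and Guy \cite[\S C3]{Guy} records the problem of deciding the classical questions on primes for the lucky numbers. Legendre's question, one of Landau's four, asks for a term between $n^2$ and $(n+1)^2$. For primes it is not known to follow even from the Riemann hypothesis; see \cite{CS}. A gap bound of order $\sqrt x$ does not answer it unless the constant is small enough. We answer it for lucky numbers, with no exceptional range.

\begin{theorem}\label{thm:main}
For every $n\ge3$ we have $\ell_{n+1}-\ell_n<2\sqrt{\ell_n}$.
\end{theorem}

\begin{corollary}[Legendre and Andrica for lucky numbers]\label{cor:legendre}
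For every $n\ge1$ there is a lucky number strictly between $n^2$ and $(n+1)^2$, and $\sqrt{\ell_{n+1}}-\sqrt{\ell_n}<1$.
\end{corollary}

The proof uses none of (P1)--(P3). Its only numerical input is arithmetic with the lucky numbers below $1000$. With the help of \ref{P:lnt} we can also lower the constant and count the lucky numbers in the interval.

\begin{theorem}\label{thm:constant}
Fix $c>4\sqrt2/3=1.885\ldots$. For all large integers $x$,
\[
 L(x+c\sqrt x)-L(x)\gg_c\frac{\sqrt x}{\log^2x}.
\]
Hence $\limsup(\ell_{n+1}-\ell_n)/\sqrt{\ell_n}\le4\sqrt2/3$, and there are $\gg n/\log^2n$ lucky numbers between $n^2$ and $(n+1)^2$.
\end{theorem}

In slightly longer intervals we obtain the true order of magnitude.

\begin{theorem}\label{thm:power}
Fix $\frac12<\theta\le1$. If $h\le x$ are integers with $x\to\infty$ and $h=x^{\theta+o(1)}$, then
\[
 \Big(\frac{2\theta-1}{\theta^2}+o(1)\Big)\frac h{\log x}\le L(x+h)-L(x)\le\Big(\frac1\theta+o(1)\Big)\frac h{\log x}.
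\]
In particular $L(x+h)-L(x)\sim h/\log x$ when $h=x^{1-o(1)}$.
\end{theorem}

\subsection{Method and intuition}
The method comes from Li's proof \cite{Li} of Beluhov's conjecture on the Tchoukaillon array. Li follows one integer through a floor recurrence and regards the successive drops in its position as a staircase. He shows that the row lengths of the staircase, its \emph{conjugate widths}, satisfy an exact triangular system. He then tracks each width to within one cell and recovers the integer from a single level. The grouping of rounds with equal drop appears earlier in \cite{EJ,BL,Andersson}.

For the lucky sieve the widths again satisfy an exact triangular system (Lemma~\ref{lem:width}). Its coefficients are the lucky numbers themselves, so there is no explicit profile to track. We therefore compare the staircases at the two ends of an interval \emph{with each other} (Lemma~\ref{lem:track}). If the interval has no lucky number, then on the levels up to any given height the two staircases differ by no more cells than there are levels. Reading this at a single level bounds the number of elements that the late rounds can delete (Lemma~\ref{lem:read}).

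Combined with a direct count for the early rounds, this gives gaps of at most $(2+o(1))\sqrt x$. That is exactly the threshold of Legendre's problem, so the sign of the $o(1)$ decides the matter. To find the sign we compare an interval of length $2z$ with the segment $[1,z]$. Their difference is controlled by a third sieve $N_k$, which starts at $z$ and rounds to the nearest integer (Lemma~\ref{lem:nearest}). In the notation of Table~\ref{tab:notation}, and with $u=L(z)$, an interval $(x,x+2z]$ free of lucky numbers has
\[
 x\ \approx\ P_uX_u\ \ge\ F(u)\cdot P_uH_u\ \ge\ z\cdot P_uN_u\ >\ z^2 .
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}cl@{}}
\hline
symbol & meaning\\\hline
$X_k,\ H_k$ & the numbers of survivors of $k$ rounds in $[1,x]$ and in $(x,x+h]$\\
$d_k$ & the drop $X_{k-1}-X_k$\\
$F(n)$ & $\ell_{n+1}-1$, the largest integer $x$ with $L(x)=n$\\
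$P_k,\ S_k$ & $\prod_{j\le k}(1-1/a_j)^{-1}$ and $P_0+\dots+P_{k-1}$\\
$R_m(n),\ T_m(n)$ & the conjugate widths for $x=F(n)$, and $n+\sum_{i<m}R_i(n)$\\
$N_k$ & the nearest-integer sieve started at $z$\\
$w_k$ & $kP_k/F(k)$, which equals $k(P_{k+1}-P_k)$\\\hline
\end{tabular}
\medskip
\caption{The main symbols.}\label{tab:notation}
\end{table}

In \S\ref{sec:trace} we set up the trace, and in \S\ref{sec:width} we transpose it. The nearest-integer sieve is introduced in \S\ref{sec:nearest} and estimated in \S\ref{sec:product}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and Theorems~\ref{thm:constant} and~\ref{thm:power} in \S\ref{sec:count}. Some remaining questions are in \S\ref{sec:remarks}.

\section{The trace of an integer}\label{sec:trace}

For an integer $x\ge0$, let $X_k$ be the number of integers in $[1,x]$ that survive $k$ rounds. We call $(X_k)$ the \emph{trace} of $x$. It satisfies
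\begin{equation}\label{eq:trace}
 X_0=x,\qquad X_k=X_{k-1}-d_k,\qquad d_k=\floor{X_{k-1}/a_k}.
\end{equation}
The \emph{drops} $d_k$ are nonincreasing and eventually zero, and $X_k$ decreases to $L(x)$. Given also an integer $h\ge0$, let $H_k$ count the survivors in $(x,x+h]$. They occupy consecutive positions, so
\begin{equation}\label{eq:H}
 H_k\ge H_{k-1}-\ceil{H_{k-1}/a_k}=\floor{H_{k-1}(1-1/a_k)}.
\end{equation}
The right side is a nondecreasing function of $H_{k-1}$. Put
\[
 P_k=\prod_{j=1}^k\frac{a_j}{a_j-1},\qquad S_k=\sum_{j=0}^{k-1}P_j\le kP_k,\qquad F(n)=\ell_{n+1}-1 .
\]
Thus $F(0)=0$, and $F(k)=a_{k+1}-1$ for $k\ge1$.

We claim no novelty in this section. The recurrence \eqref{eq:trace} and its estimation by $P_k$ go back to \cite{HB}; see also \cite{Sanna}. Reversed forms of the recurrence occur in \cite{EJ,Dreeck}.

\begin{lemma}[Linear estimates]\label{lem:linear}
For all $k\ge0$,
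\begin{equation}\label{eq:linear}
 x\le P_kX_k\le x+S_k,\qquad P_kH_k\ge h-S_k .
\end{equation}
\end{lemma}

\begin{proof}
With $\lambda=1-1/a_k$ we have $\lambda X_{k-1}\le X_k\le\lambda(X_{k-1}+1)$ and $H_k\ge\lambda(H_{k-1}-1)$. Multiply by $P_k=P_{k-1}/\lambda$ and telescope.
\end{proof}

\begin{lemma}[Subadditivity]\label{lem:subadd}
For integers $x,h\ge0$ we have $L(x+h)\le L(x)+L(h)$. Moreover,
\begin{equation}\label{eq:super}
 a_{k+j}-a_k\ge a_j\qquad(j,k\ge1,\ k+j\ge3).
\end{equation}
\end{lemma}

\begin{proof}
Each step of \eqref{eq:trace} is the map $X\mapsto\ceil{X(1-1/a_k)}$, which is nondecreasing and subadditive. Composition preserves these two properties, and the first claim follows. Taking $x=\ell_k-1$ and $x+h=\ell_{k+j}$ gives $L(h)\ge j+1$. Hence $\ell_{k+j}-\ell_k\ge\ell_{j+1}-1\ge a_j$, which is \eqref{eq:super} for $k\ge2$. If $k=1$, then $j\ge2$ and $a_{j+1}-2\ge a_j$.
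\end{proof}

\begin{lemma}[Reversed trace]\label{lem:reverse}
The trace of $F(n)$ satisfies $d_k=\floor{X_k/(a_k-1)}$. Also
\begin{equation}\label{eq:F}
 F(n)\ge nP_I-S_I\quad\text{for all }I,\qquad F(n)\le nP_I\quad\text{if }a_{I+1}>n+1 .
\end{equation}
In particular $F(n)\le nP_n$.
\end{lemma}

\begin{proof}
The integer $F(n)+1$ is lucky, so its position $X_{k-1}+1$ is not divisible by $a_k$. Hence $X_{k-1}=d_ka_k+\rho$ with $0\le\rho\le a_k-2$, and $X_k=d_k(a_k-1)+\rho$. This is the formula for $d_k$.

The first bound in \eqref{eq:F} follows from \eqref{eq:linear} and $X_I\ge n$. If $k$ is the last round with $d_k>0$, then $n=X_k\ge a_k-1$. So $a_{I+1}>n+1$ implies $X_I=n$, and \eqref{eq:linear} gives the second bound.
\end{proof}

\section{Conjugate widths and their comparison}\label{sec:width}

Take the drops of the trace of $F(n)$. For $m\ge1$ define
\[
 R_m(n)=\#\{k\ge1:d_k\ge m\},\qquad T_m(n)=n+\sum_{1\le i<m}R_i(n),
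\]
and put $R_0(n)=\infty$. As the drops are monotone, $d_k\ge m$ holds exactly when $k\le R_m(n)$. Counting the staircase to the right of column $k$ by rows gives
\[
 X_k=n+\sum_{j>k}d_j=n+\sum_{i\ge1}\max(R_i(n)-k,0).
\]
The case $k=0$ shows that $T_m(n)\le F(n)$. In general we get
\begin{equation}\label{eq:layer}
 X_k\ge T_m(n)-(m-1)k,\quad\text{with equality if }R_m(n)\le k\le R_{m-1}(n).
\end{equation}

\begin{lemma}[Width recurrence]\label{lem:width}
Let $\phi_m(k)=m(a_k-1)+(m-1)k$. For all $m\ge1$ and $n\ge0$,
\[
 R_m(n)=\#\{k\ge1:\phi_m(k)\le T_m(n)\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reverse}, $k\le R_m(n)$ if and only if $X_k\ge m(a_k-1)$. If $\phi_m(k)\le T_m(n)$, this condition follows from \eqref{eq:layer}. Conversely, if $k=R_m(n)\ge1$, then \eqref{eq:layer} is an equality and gives $\phi_m(k)\le T_m(n)$. Since $\phi_m$ is increasing, the lemma follows.
\end{proof}

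\begin{example}
The traces of $F(22)=98$ and $F(23)=104$ have nonzero drops $49,16,4,3,2,1,1$ and $52,17,5,3,2,1,1$. Their first levels are
\[
\begin{array}{c|cccccc}
 m&1&2&3&4&5&6\\\hline
 (R_m(22),T_m(22))&(7,22)&(5,29)&(4,34)&(3,38)&(2,41)&(2,43)\\
 (R_m(23),T_m(23))&(7,23)&(5,30)&(4,35)&(3,39)&(3,42)&(2,45)
\end{array}
\]
The widths first differ at level $5$, because $\phi_5(3)=42$.
\end{example}

We cannot solve this system. However, the difference of two solutions is bounded by a third solution, up to one cell per level.

\begin{lemma}[Relative tracking]\label{lem:track}
Let $n,m\ge1$ and $r\ge0$. If $R_{m-1}(n+r)\ge3$, then
\begin{equation}\label{eq:track}
 T_m(n+r)-T_m(n-1)\le m+T_m(r).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ both sides equal $r+1$. To pass from $m$ to $m+1$, assume that $R_m(n+r)\ge3$. The widths are nonincreasing, so \eqref{eq:track} holds at $m$. It suffices to show that
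\[
 j:=R_m(n+r)-R_m(n-1)-1\le R_m(r).
\]
We may assume $j\ge1$. Put $k=R_m(n-1)+1$, so that $k+j=R_m(n+r)\ge3$. Lemma~\ref{lem:width} gives $\phi_m(k)>T_m(n-1)$ and $\phi_m(k+j)\le T_m(n+r)$. By \eqref{eq:super} and \eqref{eq:track},
\[
 m+\phi_m(j)=ma_j+(m-1)j\le\phi_m(k+j)-\phi_m(k)<m+T_m(r).
\]
A further use of Lemma~\ref{lem:width} gives $j\le R_m(r)$.
\end{proof}

\begin{lemma}[Reading an interval at one level]\label{lem:read}
Let $x\ge1$, $n=L(x)$, $r=L(x+h)-L(x)$ and $K\ge2$. Let $d$ be the drop of the trace of $F(n+r)$ in round $K+1$. Then
\begin{equation}\label{eq:read}
 H_K\le d+T_{d+1}(r)\le d+F(r).
\end{equation}
If $(x,x+h]$ contains no lucky number, then
\begin{equation}\label{eq:empty}
 x\ge P_K\big(F(K)H_K-K\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $X^-$, $X$ and $X^+$ for the traces of $F(n-1)$, $x$ and $F(n+r)$. We have
$F(n-1)<\ell_n\le x\le x+h\le F(n+r)$, and $\ell_n$ is never deleted. Therefore $X_K\ge X^-_K+1$ and $H_K\le X_K^+-X_K$.

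Take $m=d+1$. Then $R_m(n+r)\le K<R_{m-1}(n+r)$, so \eqref{eq:layer} gives
\[
 X_K^+=T_m(n+r)-dK,\qquad X_K^-\ge T_m(n-1)-dK .
\]
Lemma~\ref{lem:track} applies because $K\ge2$, and it yields
\[
 H_K\le X_K^+-X_K\le d+T_{d+1}(r).
\]
This proves \eqref{eq:read}. If $r=0$, the right side is $d$. Since $X_K^+\ge da_{K+1}$, we then have
\[
 X_K\ge d(a_{K+1}-1)\ge H_KF(K).
\]
Finally, $x\ge P_K(X_K-K)$ by \eqref{eq:linear}.
\end{proof}

\section{The nearest-integer sieve}\label{sec:nearest}

To use \eqref{eq:empty} we need a lower bound for $H_K$ that is accurate to second order. Let $h=2z$, where $z\ge1$ is an integer, and let $(Z_k)$ be the trace of $z$. Define
\begin{equation}\label{eq:N}
 N_0=z,\qquad N_k=N_{k-1}-\floor{\frac{2N_{k-1}+a_k-1}{2a_k}} .
\end{equation}
The amount subtracted is $N_{k-1}/a_k$ rounded to the nearest integer, with halves rounded down. Each step is a nondecreasing function of the integer $N_{k-1}$. Since $N_k\ge(N_{k-1}-\frac12)(1-1/a_k)$, telescoping gives
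\begin{equation}\label{eq:Nlinear}
 P_kN_k\ge z-\tfrac12S_k .
\end{equation}

\begin{lemma}[Three roundings]\label{lem:nearest}
For every interval of length $2z$ and every $k\ge0$ we have $H_k\ge Z_k+N_k-k$. In particular $H_u\ge N_u$ for $u=L(z)$.
\end{lemma}

\begin{proof}
From a given input, \eqref{eq:N} subtracts at least as much as \eqref{eq:trace} does, and at most one more. By monotonicity $N_k\le Z_k$. Consequently the drop of $N$ in any round exceeds that of $Z$ by at most one, and $0\le Z_k-N_k\le k$.

The claim is an equality for $k=0$. Assume it for $k-1$, and write $a=a_k$, $Z=Z_{k-1}$, $N=N_{k-1}$ and $W=Z+N-k$. Then $H_{k-1}\ge W+1$, so \eqref{eq:H} gives $H_k\ge W-\floor{W/a}$. From $0\le Z-N\le k-1$ we get $W\le2Z$ and $W\le2N-1$. By Hermite's identity,
\[
 \floor{\frac Wa}=\floor{\frac W{2a}}+\floor{\frac{W+a}{2a}}\le\floor{\frac Za}+\floor{\frac{2N+a-1}{2a}} .
\]
The last two terms are the drops of $Z$ and $N$, so the induction closes. The final assertion follows from $Z_u\ge L(z)=u$.
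\end{proof}

\section{The sieve product and a two-sided estimate}\label{sec:product}

For $k\ge1$ set
\[
 w_k=\frac{kP_k}{F(k)},\qquad\text{so that}\qquad P_{k+1}-P_k=\frac{P_k}{F(k)}=\frac{w_k}k .
\]
Lemma~\ref{lem:reverse} gives $w_k\ge1$. The quantity $\Gamma_k=k(P_k-1)-S_k$ satisfies
\begin{equation}\label{eq:Gamma}
 \Gamma_1=0,\qquad\Gamma_{k+1}-\Gamma_k=\frac{k+1}k\,w_k-1>0 .
\end{equation}
Hence $S_k\le k(P_k-1)$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{*{17}{r}}
\hline
1&3&7&9&13&15&21&25&31&33&37&43&49&51&63&67&69\\
73&75&79&87&93&99&105&111&115&127&129&133&135&141&151&159&163\\
169&171&189&193&195&201&205&211&219&223&231&235&237&241&259&261&267\\
273&283&285&289&297&303&307&319&321&327&331&339&349&357&361&367&385\\
391&393&399&409&415&421&427&429&433&451&463&475&477&483&487&489&495\\
511&517&519&529&535&537&541&553&559&577&579&583&591&601&613&615&619\\
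621&631&639&643&645&651&655&673&679&685&693&699&717&723&727&729&735\\
739&741&745&769&777&781&787&801&805&819&823&831&841&855&867&873&883\\
885&895&897&903&925&927&931&933&937&957&961&975&979&981&991&993&997\\
\hline
\end{tabular}
\medskip
\caption{The $153$ lucky numbers below $1000$, seventeen to a row. The next is $1009$.}\label{tab:lucky}
\end{table}

Running the recurrence $P_{k+1}=P_k+P_k/F(k)$ through Table~\ref{tab:lucky} gives
\begin{equation}\label{eq:data}
 1.39<w_k<1.5\qquad(37\le k\le152),
\end{equation}
the extremes being $w_{140}=1.393\ldots$ and $w_{47}=1.491\ldots$. It also gives, to three decimals,
\[
\begin{array}{cccccc|cc}
 P_{37}&P_{38}&P_{40}&P_{45}&P_{60}&P_{153}&S_{40}&S_{45}\\\hline
 7.269&7.307&7.381&7.553&7.976&9.323&233.847&271.104
\end{array}
\]
We extend \eqref{eq:data} to all larger $k$ by playing bounds for $P_k$ and $F(k)$ against each other, in the spirit of \cite{HB,Sanna}.

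\begin{lemma}[Two-sided estimate]\label{lem:w}
For all $k\ge37$,
\[
 \frac{P_k}{P_k-2}\le w_k\le\frac85 .
\]
\end{lemma}

\begin{proof}
For $k\le152$ both bounds follow from \eqref{eq:data} and $P_{37}>7.26$. We prove each for $k\ge153$ by strong induction.

\emph{Step 1 (upper bound for $153\le k<360$).} The induction hypothesis and \eqref{eq:F} with $I=40$ give
\begin{equation}\label{eq:Pup}
 P_k\le9.324+1.6\log(k/152),\qquad F(k)\ge7.38k-234 .
\end{equation}
The function $k(9.324+1.6\log(k/152))-1.6(7.38k-234)$ is convex. It is less than $-4$ at $k=153$ and less than $-23$ at $k=360$. So it is negative throughout, and $w_k\le\frac85$.

\emph{Step 2 (upper bound for $k\ge360$).} Let $I=\floor{k/6}\ge60$. By the induction hypothesis,
\[
 P_k-P_I\le\frac85\log\frac{k-1}{I-1}\le\frac85\log\frac{364}{59}<2.92 .
\]
Also $F(k)\ge kP_I-I(P_I-1)\ge k(5P_I+1)/6$. As $P_I>7.97$,
\[
 \frac85\cdot\frac{F(k)}k\ge P_I+\frac{P_I}3+\frac4{15}>P_I+2.92>P_k .
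\]

\emph{Step 3 (lower bound).} We must show that $F(k)\le k(P_k-2)$. Let $I$ be the largest index with $a_I\le k+1$. Then $F(k)\le kP_I$ by \eqref{eq:F}, so it suffices to show that $P_k\ge P_I+2$. Suppose not. Then $P_I>P_{153}-2>P_{38}$, so $I\ge39$. With $p=\max(P_I,8)$ we claim that
\begin{equation}\label{eq:kI}
 k\ge\ell_I-1\ge0.62\,pI .
\end{equation}
For $39\le I\le60$ we have $p=8$, and Table~\ref{tab:lucky} shows that $\ell_I\ge5I$, which is enough. For $I\ge61$ use the identity
\[
 \frac{\ell_I-1}{IP_I}=\Big(1-\frac1I\Big)\Big(1-\frac1{\ell_I}\Big)\frac1{w_{I-1}} .
\]
For $I\le153$ this exceeds $0.65$ by \eqref{eq:data}, and $P_I>7.97$. For $I\ge154$ it is at least $\frac{153}{154}\cdot\frac{1008}{1009}\cdot\frac58>0.62$, and $p=P_I$. This proves \eqref{eq:kI}.

For $I\le j<k$ we have $P_j<p+2$, so the induction hypothesis gives $w_j\ge1+2/p$. Therefore
\[
 P_k-P_I\ge(1+2/p)\log(k/I)\ge(1+2/p)\log(0.62p).
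\]
The last expression increases for $p\ge8$, and at $p=8$ it equals $\frac54\log4.96=2.001\ldots$. This is a contradiction.
\end{proof}

We can now show that the nearest-integer sieve loses less than the product $P_u$ predicts. The reason is that it stops moving well before round $u$, while $P_k$ keeps growing.

\begin{proposition}\label{prop:surplus}
If $z\ge1150$ and $u=L(z)$, then $P_uN_u\ge z+4$.
\end{proposition}

\begin{proof}
Let $\nu$ be the largest integer with $\nu P_u<z+4$. Suppose, for a contradiction, that $N_u\le\nu$.

\emph{Step 1 (where the sieve stops).} We first check that $\nu\ge117$. If $u<190$, then $P_u<9.7$ by \eqref{eq:Pup}, so $117P_u<z$. If $u\ge190$, then
\[
 z/P_u\ge\ell_u/P_u=(u-1)/w_{u-1}>118 .
\]
Let $i$ be the largest index with $F(i)\le2\nu$, and put $p=P_i$. Since $F(45)=234$, we have $i\ge45$ and $p>7.5$. For $k\ge i+2$ we have $a_k\ge2\nu+2$, so step $k$ of \eqref{eq:N} fixes the value $\nu+1$. If $N_{i+1}\ge\nu+1$, monotonicity would give $N_k\ge\nu+1$ for every $k$. Hence $N_{i+1}\le\nu$.

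\emph{Step 2 (an upper bound for $P_u-p$).} By \eqref{eq:Nlinear},
\[
 \nu P_{i+1}\ge z-\tfrac12S_{i+1}>\nu P_u-4-\tfrac12S_{i+1}.
\]
Thus $P_u-P_{i+1}<(S_i+p+8)/F(i)$. Adding $P_{i+1}-p=p/F(i)$ gives
\[
 P_u-p<\frac{S_i+2p+8}{F(i)} .
\]
By \eqref{eq:Gamma}, the increments of $\Gamma_k-2P_k$ are $(k-1)w_k/k-1$. They are nonnegative for $k\ge37$, by Lemma~\ref{lem:w} and the bound $P_k\le k+1\le2k$, which follows from $a_j\ge j+1$. Since $\Gamma_{45}-2P_{45}>8.6$, we obtain $S_i+2p+8\le i(p-1)$. Therefore
\begin{equation}\label{eq:small}
 P_u-p<w_i\Big(1-\frac1p\Big)\le1.6\Big(1-\frac1p\Big).
\end{equation}

\emph{Step 3 (a lower bound for $P_u-p$).} By \eqref{eq:small} and Lemma~\ref{lem:w},
\[
 w_j\ge\omega:=\frac{p+1.6}{p-0.4}\qquad(37\le j\le u).
\]
Also $F(u)\ge z$ and $\nu\ge F(i)/2\ge\frac5{16}ip$. Hence
\[
 u=\frac{w_uF(u)}{P_u}\ge\omega\,\frac z{z+4}\,\nu\ge0.31\,\omega pi .
\]
In particular $u>i$, and $P_u-p\ge\omega\log(u/i)\ge\omega\log(0.31\,\omega p)$.

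\emph{Step 4 (comparison).} Put $\xi=\omega p=p+2+0.8/(p-0.4)$. Steps 2 and 3 give
\[
 \xi\log(0.31\xi)<1.6(p-1).
\]
At $p=7.5$ the left side is $10.49\ldots$ and the right side is $10.4$. For $p\ge7.5$ the left side has derivative $(1+\log(0.31\xi))\,\xi'>2\cdot0.98>1.6$. So the inequality is false for every $p\ge7.5$.
\end{proof}

\section{Proof of the gap bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x=\ell_n\ge7$ and $g=\ell_{n+1}-\ell_n$, an even number. We must show that $x>g^2/4$.

\emph{Small $x$.} In Table~\ref{tab:lucky} we have $g\le4$ for $x<13$, $g\le6$ for $x<37$, $g\le12$ for $x<145$ and $g\le24$ for $x<1000$. This settles $x<1000$. For $x>1000$ the claim is clear if $g\le62$.

\emph{The range $64\le g\le2300$.} Take $h=g-1$. Suppose that $2\le J\le K$ and
\begin{equation}\label{eq:cap}
 \eta:=\frac{g-1-S_J}{P_J}\le a_{J+1}.
\end{equation}
Then $H_J\ge\ceil\eta$ by \eqref{eq:linear}. The nondecreasing map in \eqref{eq:H} lowers an integer not exceeding $a_k$ by at most one. Hence $H_K\ge\eta-(K-J)$, and \eqref{eq:empty} gives
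\begin{equation}\label{eq:row}
 x\ge P_KF(K)\Big(\frac{g-1-S_J}{P_J}-K+J\Big)-KP_K .
\end{equation}
Table~\ref{tab:rows} gives a choice of $J$ and $K$ for each even $g$ in the range. In each row \eqref{eq:cap} holds at the right endpoint, hence throughout. The linear function in the last column exceeds $g^2/4$ at both endpoints, hence throughout by convexity.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}c|rrrr|rrr|l@{}}
\hline
$g$&$J$&$a_{J+1}$&$P_J$&$S_J$&$K$&$F(K)$&$P_K$&lower bound for $x$\\\hline
64--114&6&21&4.5703&17.703&11&42&5.4748&$50.3g-2151$\\
116--202&9&33&5.1654&32.071&15&66&5.9305&$75.7g-4944$\\
204--380&14&63&5.8364&59.365&26&126&6.7502&$145.7g-19180$\\
382--640&20&87&6.3579&95.732&42&218&7.4524&$255.5g-60780$\\
642--992&26&127&6.7502&134.915&67&384&8.1390&$462.9g-191620$\\
994--1560&36&189&7.2302&204.697&94&576&8.6262&$687.2g-430400$\\
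1562--2300&49&261&7.6788&301.509&140&924&9.1975&$1106.7g-1109500$\\\hline
\end{tabular}
\medskip
\caption{The bound \eqref{eq:row} in seven ranges. The values of $P$ and $S$ are rounded to the digits shown. The last column is rounded so as to weaken the bound.}\label{tab:rows}
\end{table}

\emph{The range $g\ge2302$.} Write $g=2z+2$, so that $z\ge1150$, and let $u=L(z)$. The interval $(x,x+2z]$ contains no lucky number. By \eqref{eq:empty}, Lemmas~\ref{lem:nearest} and~\ref{lem:w}, and Proposition~\ref{prop:surplus},
\[
 x\ge P_u\big(F(u)N_u-u\big)=F(u)\,(P_uN_u-w_u)\ge z(z+2.4)>(z+1)^2=\frac{g^2}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:legendre}]
For $n=1,2$ both assertions can be read from the sequence $1,3,7$. Let $n\ge3$, and let $\ell_j$ be the largest lucky number not exceeding $n^2$. Then $j\ge3$, so $n^2<\ell_{j+1}<n^2+2n$. Theorem~\ref{thm:main} also gives $\ell_{n+1}<(\sqrt{\ell_n}+1)^2$.
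\end{proof}

\section{Counting in short intervals}\label{sec:count}

We now use Lemma~\ref{lem:read} with $r>0$, together with \ref{P:lnt}. First note that
\begin{equation}\label{eq:mertens}
 P_k\sim\log k .
\end{equation}
Indeed, \eqref{eq:F} gives $F(k)/k\le P_k\le F(j)/(j-k)$ for $j>k$, and we may take $j=\ceil{k\log k}$. Note also that $F(n+r)\sim x+h$ in the setting of Lemma~\ref{lem:read}, because $\ell_{j+1}\sim\ell_j$.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Put $r=L(x+h)-L(x)$. Lemma~\ref{lem:subadd} gives $r\le L(h)\sim h/(\theta\log x)$.

For the lower bound, fix $0<\eps<2\theta-1$ and take $K=\floor{h/\log^2x}$ and $k=\floor{x^{2\theta-1-\eps}}$. By \eqref{eq:linear} and \eqref{eq:mertens},
\[
 H_K\ge\frac h{P_K}-K=(1+o(1))\frac h{\theta\log x}.
\]
The drop in Lemma~\ref{lem:read} satisfies $d\le F(n+r)/a_{K+1}=x^{1-\theta+o(1)}$. Applying \eqref{eq:layer} and \eqref{eq:linear} to the trace of $F(r)$ gives
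\[
 T_{d+1}(r)\le F(r)/P_k+(d+1)k .
\]
Since $F(r)\le rP_r\le rP_h$, the bound \eqref{eq:read} becomes
\[
 H_K\le r\,\frac{P_h}{P_k}+(d+1)(k+1)\le\frac{\theta+o(1)}{2\theta-1-\eps}\,r+x^{\theta-\eps+o(1)} .
\]
Compare the two bounds for $H_K$, and let $\eps\to0$.
\end{proof}

An interval of length about $2\sqrt x$ can be emptied only if it loses an element in nearly every early round and at nearly every late level. Near the transition this is incompatible with the moduli being odd. The next proof measures the resulting saving.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Put $h=\floor{c\sqrt x}$. Suppose that $r=L(x+h)-L(x)=o(\sqrt x/\log^2x)$ along a sequence $x\to\infty$. We show that $c\le4\sqrt2/3$. Set
\[
 \Lambda=\tfrac12\log x,\qquad M=\sqrt x/\Lambda,\qquad B=\floor{M/\Lambda^2},
\]
and fix $0<\eps<1$. All estimates below are uniform for rounds $k=\alpha M$ with $\eps/2\le\alpha\le2/\eps$. Implied constants may depend on $\eps$ and $c$.

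\emph{Step 1 (the number of deletions needed).} Let $X_k,d_k$ belong to the trace of $x$. By \ref{P:lnt}, \eqref{eq:mertens} and \eqref{eq:linear},
\[
 P_k\sim\Lambda,\qquad a_k\sim\alpha\sqrt x,\qquad X_k\sim x/\Lambda,\qquad d_k\sim M/\alpha .
\]
The same estimates hold for the trace of $F(n+r)$, and $F(r)\le rP_h=o(M)$. So \eqref{eq:read} gives
\begin{equation}\label{eq:Hd}
 H_{k-1}\le(1+o(1))\,d_k .
\end{equation}
Starting from $k=\ceil{\eps M}$, divide the rounds into consecutive blocks $(k,k+B]$, and stop with the first block that passes $M/\eps$. Before the first block the interval has at least $(c-\eps-o(1))M$ survivors, by \eqref{eq:linear}. After the last it has at most $(\eps+o(1))M$, by \eqref{eq:Hd}. The number $D$ of its elements deleted during these blocks therefore satisfies
\begin{equation}\label{eq:Dlow}
 D\ge(c-2\eps-o(1))M .
\end{equation}

\emph{Step 2 (the change across a block).} Theorem~\ref{thm:power} with $\theta=1$, applied to intervals starting at $a_k$, gives $a_{k+B}-a_k\sim B\Lambda$. So $a_k$ grows across the block by a factor $1+(1+o(1))B/k$. The relative change in $X_{k-1}$ is only $O(BM\Lambda/x)=o(B/k)$. The sequence $s_k=a_k^2/X_{k-1}\sim\alpha^2\Lambda$ is increasing, and we conclude that
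\begin{equation}\label{eq:block}
 s_{k+B}-s_k\sim2\alpha/\Lambda,\qquad d_k-d_{k+B}\sim B/\alpha^2 .
\end{equation}

\emph{Step 3 (two consecutive deletions).} Fix a block $(k,k+B]$. For a round $j$ in it, \eqref{eq:Hd} gives $H_{j-1}<a_j$. So round $j$ deletes at most one element of the interval, and this element has position $ma_j$ with $m=d_j+1$. Write $ma_j=X_{j-1}+m\eta$. Then $0<\eta\le1+o(1)$, again by \eqref{eq:Hd}.

Let $(j,m,\eta)$ and $(j',m',\eta')$ describe consecutive deletions in the block. Put $\kappa=j'-j\ge1$ and $\mu=m-m'\ge0$. By \eqref{eq:trace},
\[
 m'\eta'-m\eta=m'(a_{j'}-a_j)-\mu a_j+\sum_{j\le i<j'}d_i .
\]
Each $d_i$ in the sum is $m'+O(\mu+1)$, and $\kappa\le B=o(m')$. The ratio $a_j/m'$ lies between $a_j/m=s_j+o(1)$ and $a_{j'}/m'=s_{j'}+o(1)$, so it is $s_k+o(1)$. Dividing by $m'$ gives
\begin{equation}\label{eq:beta}
 \beta:=a_{j'}-a_j+\kappa=\mu s_k+\eta'-\eta+o(\mu+1).
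\end{equation}
The moduli are odd, so $\beta\ge3$ and $\beta\equiv\kappa\pmod2$. In particular $\mu\ge1$.

Over the consecutive pairs in the block we have $\sum\kappa\le B$, and $\sum\mu\le(\alpha^{-2}+o(1))B$ by \eqref{eq:block}. The number $q$ of deletions in the block thus satisfies
\begin{equation}\label{eq:q1}
 q\le\big(\min(1,\alpha^{-2})+o(1)\big)B .
\end{equation}

\emph{Step 4 (parity).} Write $s_k=2t\pm\sigma$, where $t$ is an integer and $0\le\sigma\le1$. Suppose that $\sigma\ge\eps$. With the same sign, \eqref{eq:beta} gives
\[
 \gamma:=\pm(\beta-2t\mu)=\mu\sigma\pm(\eta'-\eta)+o(\mu)>-1
\]
for large $x$. So $\gamma$ is a nonnegative integer of the same parity as $\kappa$, and therefore $\kappa+\gamma\ge2$. Sum this over the $q-1$ consecutive pairs. The terms $\eta'-\eta$ telescope, leaving
\begin{equation}\label{eq:q2}
 q\le\Big(\frac{1+\sigma\alpha^{-2}}2+o(1)\Big)B .
\end{equation}

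\emph{Step 5 (summing the blocks).} By \eqref{eq:block}, $s_k$ crosses each period of length $2$ in $\asymp\Lambda$ asymptotically equal steps, during which $\alpha$ changes by $o(1)$. So $\sigma$ is asymptotically uniform on $[0,1]$ over the blocks in any fixed range of $\alpha$. Use \eqref{eq:q1} alone when $\sigma<\eps$. As $\int_0^\infty\min(1,\alpha^{-2})\,d\alpha=2$, these blocks contribute at most $(2\eps+o(1))M$. For the others use both \eqref{eq:q1} and \eqref{eq:q2}. This gives
\[
 \frac DM\le\int_0^1\!\!\int_0^\infty\min\Big(1,\ \frac{1+\sigma\alpha^{-2}}2,\ \alpha^{-2}\Big)\,d\alpha\,d\sigma+2\eps+o(1).
\]
The minimum passes from one entry to the next at $\alpha=\sqrt\sigma$ and at $\alpha=\sqrt{2-\sigma}$. The inner integral equals $\sqrt\sigma+\sqrt{2-\sigma}$, so the double integral equals $4\sqrt2/3$. With \eqref{eq:Dlow} we get $c\le4\sqrt2/3+4\eps$, and $\eps$ was arbitrary.

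The two consequences follow on taking $x=\ell_n$, and on taking $x=n^2$ with $c=2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Smaller gaps}
The analogue of Oppermann's conjecture asks for a lucky number in each half of $(n^2,(n+1)^2)$. For large $n$ it would follow from Theorem~\ref{thm:constant} with a constant below $1$, which we do not reach. The saving in that theorem comes only from the oddness of the moduli, and further congruence restrictions may increase it. We do not know how to prove $\ell_{n+1}-\ell_n=o(\sqrt{\ell_n})$.

\subsection*{The count between squares}
By Theorem~\ref{thm:constant} and Lemma~\ref{lem:subadd}, the number of lucky numbers between $n^2$ and $(n+1)^2$ is $\gg n/\log^2n$ and at most $(2+o(1))n/\log n$. One expects it to be asymptotic to $n/\log n$. The missing logarithm is lost in Lemma~\ref{lem:track}, which allows the moduli met at every level to be as dense as subadditivity permits. We leave this question open.

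\end{document}
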